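\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Xe}{X_{\rm even}}
\newcommand{\Xo}{X_{\rm odd}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spn}{span}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Elementary proof of the stability criterion]{An elementary proof of the
stability criterion for periodic waves in the fractional Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Natali, Le, and Pelinovsky constructed zero-mean periodic waves of the fractional
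Korteweg--de Vries equation by constrained minimization. Under a non-degeneracy
assumption, they determined the Morse index and the spectral stability of these waves
from the slope of the momentum with respect to the speed. We give a short,
self-contained proof of their theorem. It needs no oscillation theory, no
P\'olya--Szeg\H{o} inequality, and no index theorem. The Morse index is read off from an
explicit splitting of the second variation, and the stability problem is reduced by
parity to a self-adjoint problem for odd functions.
\end{abstract}

\maketitle

\section{Introduction}

The fractional Korteweg--de Vries (KdV) equation
\begin{equation}\label{fKdV}
u_t + 2uu_x - (D^{\alpha}u)_x = 0
\end{equation}
describes unidirectional long waves in a dispersive medium. It contains the
Benjamin--Ono equation ($\alpha=1$) and the KdV equation ($\alpha=2$). We pose it on
$\T=\R/2\pi\Z$, where $u=\sum_{n\in\Z}\hat u_ne^{inx}$ and $D^\alpha$ multiplies
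$\hat u_n$ by $|n|^\alpha$. We write $L^p$ and $H^s$ for the periodic spaces, and
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm in $L^2$.

Periodic traveling waves of \eqref{fKdV} have been studied by small-amplitude expansions
\cite{J}, by fixed-point methods \cite{LP}, and by minimizing the energy at fixed
momentum, with \cite{HJ} or without \cite{HS} a mass constraint. Natali, Le, and
Pelinovsky \cite{NLP} fixed the mass and the cubic part of the energy instead, and
arrived at a scalar stability criterion. Their scheme was later adapted to the fractional
modified KdV \cite{NLP2} and Benjamin--Bona--Mahony \cite{ABMNO} equations. The purpose
of this paper is to prove the main theorem of \cite{NLP} by elementary means.

We first recall the setting. Let $X_0$ be the subspace of $L^2$ of functions with zero
mean, and let $\Pi_0$ be the orthogonal projection onto $X_0$. A wave
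$u=\psi(x-ct)$ with $\psi\in X_0$ solves \eqref{fKdV} if
\begin{equation}\label{bvp}
D^\alpha\psi+c\psi=\Pi_0\psi^2=\psi^2-b,\qquad b:=\frac1{2\pi}\int_\T\psi^2dx .
\end{equation}
Along a family of solutions we write $b=b(c)$, so that $\pi b(c)$ is the momentum of the
wave. Linearizing \eqref{fKdV} in the moving frame leads to the spectral problem
\begin{equation}\label{spectral}
\partial_x\cL\eta=\lambda\eta,\qquad \cL:=D^\alpha+c-2\psi .
\end{equation}
The operators $\cL$ and $\partial_x\cL$ act in $L^2$ with domains $H^\alpha$ and
$H^{1+\alpha}$. We denote by $\cL|_{X_0}$ the operator $\Pi_0\cL\Pi_0$ in $X_0$.

\begin{definition}
A periodic wave $\psi$ has a single-lobe profile if it has exactly one local maximum and
one local minimum on $\T$.
\end{definition}

\begin{definition}
A periodic wave $\psi$ is spectrally stable if the spectrum of $\partial_x\cL$ in $L^2$
lies on $i\R$. It is spectrally unstable if this spectrum meets the half-plane
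${\rm Re}\,\lambda>0$.
\end{definition}

The result to be proved is Theorem 1.3 of \cite{NLP}.

\begin{theorem}\label{main}
Let $\alpha\in(\frac13,2]$ and $c_0\in(-1,\infty)$.

{\rm (i)} The variational problem
\begin{equation}\label{min}
q:=\inf_{u\in H^{\alpha/2}}\left\{\int_\T\big[(D^{\alpha/2}u)^2+c_0u^2\big]dx:\quad
\int_\T u^3dx=1,\quad\int_\T u\,dx=0\right\}
\end{equation}
has an even minimizer. For every even minimizer $\phi$, the function $\psi_0:=q\phi$ is
a smooth, single-lobe solution of \eqref{bvp} with $c=c_0$.

Assume in {\rm (ii)} and {\rm (iii)} that the operator $\cL$ at $\psi_0$ satisfies
\begin{equation}\label{nondeg}
\Ker(\cL|_{X_0})=\spn(\partial_x\psi_0).
\end{equation}

{\rm (ii)} For $c$ near $c_0$, there is a $C^1$ family
$c\mapsto\psi(\cdot,c)\in H^\alpha\cap X_0$ of even solutions of \eqref{bvp} with
$\psi(\cdot,c_0)=\psi_0$. The number $n(\cL)$ of negative eigenvalues of $\cL$ in $L^2$,
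counted with multiplicity, and $z(\cL):=\dim\Ker(\cL)$ are given by
\begin{equation}\label{count}
\big(n(\cL),z(\cL)\big)=
\begin{cases}
(1,1), & c_0+2b'(c_0)>0,\\
(1,2), & c_0+2b'(c_0)=0,\\
(2,1), & c_0+2b'(c_0)<0.
\end{cases}
\end{equation}

{\rm (iii)} If $b'(c_0)\ge0$, then $\psi_0$ is spectrally stable. If $b'(c_0)<0$, then
$\psi_0$ is spectrally unstable, and the spectrum of $\partial_x\cL$ in
${\rm Re}\,\lambda>0$ consists of one real, algebraically simple eigenvalue.
\end{theorem}

\begin{remark}
We use $\alpha\le2$ only for the single-lobe property, and we do not use that property
anywhere else. All other assertions of Theorem \ref{main} therefore hold for every
$\alpha>\frac13$.
\end{remark}

The proof in \cite{NLP} draws on four outside results:
\begin{itemize}
\item the periodic fractional P\'olya--Szeg\H{o} inequality \cite{CJ};
\item Sturm's oscillation theory for fractional operators \cite{HJ}, which goes back to
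\cite{FL};
\item the eigenvalue count under constraints \cite[Theorem 4.1]{Pbook}, applied to two
$2\times2$ matrices that become singular when $c_0+2b'(c_0)=0$;
\item the Hamiltonian--Krein index theory \cite{DK,HK}.
\end{itemize}
The proof below neither quotes nor reproves any of them. It takes for granted only
textbook facts: Sobolev embeddings, the implicit function theorem, the Fredholm
alternative, and the min-max principle. The borderline cases $c_0+2b'(c_0)=0$ and
$b'(c_0)=0$ need no separate argument.

In Section \ref{sec-existence}, we prove assertion (i). An even minimizer is obtained by
replacing Fourier coefficients with their moduli. This is the Hardy--Littlewood majorant
idea, whose use for ground states is developed in \cite{LS}. Minimality then gives
$\cL\ge0$ on odd functions, and a Perron--Frobenius argument shows that the profile is
monotone on $(0,\pi)$. In \cite{FL,HJ}, such an argument is run in the opposite
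direction, from monotonicity to positivity. General results on the symmetry and
monotonicity of periodic constrained minimizers can be found in \cite{CCM}.

In Section \ref{sec-continuation}, we prove assertion (ii). The continuation argument
and the function $1-2\partial_c\psi$ are taken from \cite{NLP}. The simplification is
that this function is $\cL$-orthogonal to all of $X_0$, which splits the quadratic form
of $\cL$ explicitly.

In Section \ref{sec-stability}, we prove assertion (iii). Reduction to a generalized
eigenvalue problem for $\lambda^2$ goes back to \cite{VK}; see \cite{P} for KdV-type
equations, and \cite{SS} for another direct approach to problems like \eqref{spectral}.
Here we eliminate the even part of the eigenfunction, which is what \eqref{nondeg}
permits. The remaining problem is posed on odd functions, where $\cL\ge0$, so the
Pontryagin space theory used in \cite{P} is not required. The unstable eigenvalue comes
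from the intermediate value theorem, in the spirit of \cite{Lin,RT}.

\section{Existence via the variational problem}\label{sec-existence}

Here we prove Theorem \ref{main}(i). We find an even minimizer, compute the first and
second variations, and then establish smoothness and monotonicity. From now on we write
$c$ and $\psi$ for $c_0$ and $\psi_0$, and $\psi'$ for $\partial_x\psi$. Functions are
real-valued until Section \ref{sec-stability}. Put
\[
B(f,g):=\langle D^{\alpha/2}f,D^{\alpha/2}g\rangle+c\langle f,g\rangle,\qquad
B(f):=B(f,f).
\]
Since $c>-1$ and
\begin{equation}\label{symbol}
|n|^\alpha+c\ge\min(1,1+c)\,|n|^\alpha,\qquad n\ne0,
\end{equation}
$B^{1/2}$ is an equivalent norm on $H^{\alpha/2}\cap X_0$.

\begin{lemma}\label{lem-min}
Problem \eqref{min} has an even minimizer, $q>0$, and
\begin{equation}\label{ineq}
B(u)^3\ge q^3\Big(\int_\T u^3dx\Big)^2,\qquad u\in H^{\alpha/2}\cap X_0 .
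\end{equation}
\end{lemma}

\begin{proof}
A multiple of $\cos x+\cos2x$ satisfies the constraints. A minimizing sequence is
bounded in $H^{\alpha/2}$, which embeds compactly in $L^3$ because $\alpha>\frac13$.
Hence a weak limit point $\phi$ satisfies the constraints, and it is a minimizer by weak
lower semicontinuity. Thus $q=B(\phi)>0$, and \eqref{ineq} follows by homogeneity.

The function $\phi^\sharp:=\sum|\hat\phi_n|e^{inx}$ is real, even, and of zero mean, and
$B(\phi^\sharp)=q$. For trigonometric polynomials,
$\int_\T u^3dx=2\pi\sum_{k+l+m=0}\hat u_k\hat u_l\hat u_m$. We apply this to the partial
Fourier sums of $\phi$ and $\phi^\sharp$, which converge in $H^{\alpha/2}\subset L^3$,
and obtain $\int_\T(\phi^\sharp)^3dx\ge1$. Equality holds by \eqref{ineq}, so
$\phi^\sharp$ is a minimizer.
\end{proof}

Let $\phi$ be any even minimizer and set $\psi:=q\phi$, so that
\[
\gamma:=\int_\T\psi^3dx=B(\psi)=q^3>0 .
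\]
On $H^{\alpha/2}$ we define the form $Q(f,g):=B(f,g)-2\int_\T\psi fg\,dx$ of the
operator $\cL$, and write $Q(f):=Q(f,f)$. The next lemma is the usual variational
computation. It contains all that we shall need from minimality.

\begin{lemma}\label{lem-var}
The function $\psi$ is a weak solution of \eqref{bvp}, and
\begin{equation}\label{positive}
Q\ge0\quad\mbox{on}\quad
V:=\{f\in H^{\alpha/2}:\ \langle f,1\rangle=\langle f,\psi^2\rangle=0\}.
\end{equation}
In particular, $Q\ge0$ on odd functions.
\end{lemma}

\begin{proof}
Let $f\in H^{\alpha/2}\cap X_0$. By \eqref{ineq}, the polynomial
\[
t\mapsto B(\psi+tf)^3-\gamma\Big(\int_\T(\psi+tf)^3dx\Big)^2
\]
is nonnegative, and it vanishes at $t=0$. Its linear coefficient
$6\gamma^2[B(\psi,f)-\langle\psi^2,f\rangle]$ is therefore zero, which is \eqref{bvp}.
If $f\in V$, its quadratic coefficient is $3\gamma^2Q(f)$, so $Q(f)\ge0$. Odd functions
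in $H^{\alpha/2}$ belong to $V$ because $\psi$ is even.
\end{proof}

\begin{lemma}\label{lem-smooth}
The function $\psi$ is smooth.
\end{lemma}

\begin{proof}
We have $\hat\psi_0=0$ and
\begin{equation}\label{fourier}
(|n|^\alpha+c)\hat\psi_n=\sum_{k+l=n}\hat\psi_k\hat\psi_l,\qquad n\ne0 .
\end{equation}
The right side is bounded since $\psi\in L^2$, so $\hat\psi_n=O(|n|^{-\alpha})$. Also,
$S:=\sum_{l\ne0}|l|^{-1/3}|\hat\psi_l|$ is finite by the Cauchy--Schwarz inequality,
since $\psi\in H^{\alpha/2}$ and $\alpha+\frac23>1$.

Suppose that $|\hat\psi_n|\le C|n|^{-s}$ for some $s\ge\frac13$. If $k+l=n$ and
$|k|\ge|l|\ge1$, then $|k|\ge|n|/2$, and so
$|\hat\psi_k|\le C(|n|/2)^{1/3-s}|l|^{-1/3}$. By symmetry in $k$ and $l$, the right side
of \eqref{fourier} is at most $2CS(|n|/2)^{1/3-s}$ in modulus. In view of
\eqref{symbol}, the exponent $s$ improves to $s+\alpha-\frac13$. By iteration,
$\hat\psi_n$ decays faster than any power of $|n|$.
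\end{proof}

Consequently, $\cL$ and $\cL|_{X_0}$ are bounded symmetric perturbations of $D^\alpha$.
They are self-adjoint and bounded below, have compact resolvents, and preserve parity.
Differentiating \eqref{bvp} gives $\cL\psi'=0$. We shall use the following consequence
of the Cauchy--Schwarz inequality:
\begin{equation}\label{CS}
\mbox{if $Q\ge0$ on a subspace $W$, $f\in W$, and $Q(f)\le0$, then $Q(f,\cdot)=0$ on $W$.}
\end{equation}

The last lemma of this section completes the proof of Theorem \ref{main}(i).

\begin{lemma}\label{lem-lobe}
If $\alpha\le2$, then $\psi'$ has no zeros in $(0,\pi)$. Hence $\psi$ has a single-lobe
profile, whose maximum is at $x=0$ after a shift by $\pi$ if necessary.
\end{lemma}

\begin{proof}
For $\alpha<2$, let $J(y):=C_\alpha\sum_{k\in\Z}|y+2\pi k|^{-1-\alpha}$, where
$C_\alpha^{-1}:=\int_\R(1-\cos y)|y|^{-1-\alpha}dy$. By scaling,
$\int_\T(1-\cos ny)J(y)dy=|n|^\alpha$. Expansion in Fourier series then gives
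\begin{align}
\|D^{\alpha/2}f\|^2&=\frac12\int_\T\int_\T[f(x)-f(y)]^2J(x-y)\,dx\,dy,
&& f\in H^{\alpha/2},\label{J1}\\
D^\alpha f(x)&=\frac12\int_\T[2f(x)-f(x+y)-f(x-y)]J(y)\,dy,
&& f\in C^\infty .\label{J2}
\end{align}
The kernel $J$ is even, $2\pi$-periodic, and strictly convex on $(0,2\pi)$, so it is
strictly decreasing on $(0,\pi]$. For distinct $x,y\in(0,\pi)$ we have
$|x-y|<\min(x+y,2\pi-x-y)$, and therefore
\[
G(x,y):=J(x-y)-J(x+y)>0 .
\]

Let $w$ be the odd periodic function equal to $|\psi'|$ on $[0,\pi]$. It is Lipschitz,
since $\psi'(0)=\psi'(\pi)=0$, and it is not identically zero. If $\alpha=2$, then
$Q(w)=Q(\psi')$. If $\alpha<2$, then \eqref{J1} yields
\[
Q(\psi')-Q(w)=2\int_0^\pi\!\!\int_0^\pi
\big[|\psi'(x)\psi'(y)|-\psi'(x)\psi'(y)\big]G(x,y)\,dx\,dy\ge0 .
\]
In both cases $Q(w)\le Q(\psi')=0$. Thus $Q(w,\cdot)$ vanishes on odd functions by
\eqref{CS}, and on even functions by parity. This means that $D^\alpha w=(2\psi-c)w$,
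and iterating this equation shows that $w$ is smooth.

Suppose that $w(x_0)=0$ for some $x_0\in(0,\pi)$. Then $w'(x_0)=0$, because $w\ge0$ near
$x_0$. For $\alpha=2$, uniqueness for ordinary differential equations gives $w\equiv0$.
For $\alpha<2$, formula \eqref{J2} gives
\[
0=D^\alpha w(x_0)=-\int_0^\pi G(x_0,y)w(y)\,dy<0,
\]
where the integral converges because the zero is double. Both conclusions are absurd.
\end{proof}

\section{Smooth continuation in $c$ and the eigenvalue count}\label{sec-continuation}

Here we prove Theorem \ref{main}(ii). Assumption \eqref{nondeg} is in force for the rest
of the paper. We split $X_0=\Xe\oplus\Xo$ by parity. On $\Xo$, the operator $\cL|_{X_0}$
coincides with $\cL$. Its restriction to $\Xe$ is denoted by $\cA$. Since $\psi'$ is
odd, \eqref{nondeg} shows that $\Ker(\cA)=\{0\}$. Hence
\[
\cA:\ H^\alpha\cap\Xe\to\Xe
\]
is an isomorphism, and $\cA^{-1}$ is bounded and self-adjoint in $\Xe$.

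\begin{lemma}\label{lem-IFT}
The wave $\psi$ continues to a locally unique $C^1$ family
$c\mapsto\psi(\cdot,c)\in H^\alpha\cap\Xe$ of solutions of \eqref{bvp}, and
\begin{equation}\label{range}
\cL1=c-2\psi,\quad \cL\psi=-\psi^2-b,\quad \cL\partial_c\psi=-\psi-b'(c),\quad
\langle\partial_c\psi,\psi\rangle=\pi b'(c).
\end{equation}
\end{lemma}

\begin{proof}
Since $H^\alpha\subset L^4$, the map $(u,c)\mapsto D^\alpha u+cu-\Pi_0u^2$ is smooth from
$(H^\alpha\cap\Xe)\times\R$ to $\Xe$. Its derivative in $u$ at the wave is $\cA$, so the
implicit function theorem applies. The first two identities in \eqref{range} follow from
the definition of $\cL$ and \eqref{bvp}. The last two are the derivatives in $c$ of the
two relations in \eqref{bvp}.
\end{proof}

\begin{lemma}\label{lem-count}
The numbers $n(\cL)$ and $z(\cL)$ are given by \eqref{count}.
\end{lemma}

\begin{proof}
Put $h:=1-2\partial_c\psi$ and $d:=c+2b'(c)$. By \eqref{range}, $\cL h$ is the constant
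function $d$. Since $\langle h,1\rangle=2\pi$, $\langle\psi,1\rangle=0$, and
$\langle\psi,\psi^2\rangle=\gamma\ne0$, we have
\begin{equation}\label{split}
H^{\alpha/2}\cap X_0=V\oplus\spn(\psi),\qquad H^{\alpha/2}=V\oplus\spn(\psi)\oplus\spn(h).
\end{equation}
The three summands are $Q$-orthogonal, because $\cL h=d$ is orthogonal to $X_0$ and
$\cL\psi=-\psi^2-b$ is orthogonal to $V$. Thus
\[
Q(f+s\psi+th)=Q(f)-\gamma s^2+2\pi d\,t^2,\qquad f\in V,\quad s,t\in\R .
\]
By \eqref{positive} and the min-max principle, $n(\cL)=1$ if $d\ge0$ and $n(\cL)=2$ if
$d<0$.

Next, write an element of $H^\alpha$ as $g+th$ with $g\in X_0$. If $\cL(g+th)=0$, then
applying $\Pi_0$ gives $\cL|_{X_0}g=0$. Hence $g\in\spn(\psi')$, and the equation reduces
to $td=0$. So $\Ker(\cL)$ equals $\spn(\psi')$ if $d\ne0$ and $\spn(\psi',h)$ if $d=0$.
\end{proof}

\section{Spectral stability}\label{sec-stability}

Here we prove Theorem \ref{main}(iii). All spaces are now complex, and $Q$ is extended
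as a Hermitian form, so that \eqref{positive} and \eqref{CS} remain valid.

The operator $\partial_x\cL-\lambda:H^{1+\alpha}\to L^2$ differs from the isomorphism
$\partial_xD^\alpha-1$ by a first-order operator, which is compact from $H^{1+\alpha}$
to $L^2$. By the Fredholm alternative, the spectrum of $\partial_x\cL$ consists of
eigenvalues.

The zero-mean antiderivative $\partial_x^{-1}$ is bounded, injective, and skew-adjoint
in $X_0$, and it reverses parity. Therefore
\[
\cK:=-\partial_x^{-1}\cA^{-1}\partial_x^{-1}:\ \Xo\to\Xo
\]
is bounded, injective, and self-adjoint. The first lemma expresses the stability problem
in terms of $\cK$.

\begin{lemma}\label{lem-reduce}
Let $\lambda\ne0$. Taking the odd part is a linear bijection from
$\Ker(\partial_x\cL-\lambda)$ onto the space of solutions of
\begin{equation}\label{pencil}
(\cL+\mu\cK)v=0,\qquad v\in H^\alpha\cap\Xo,
\end{equation}
with $\mu=\lambda^2$.
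\end{lemma}

\begin{proof}
If $\partial_x\cL\eta=\lambda\eta$, then $\eta\in X_0$ and
$\Pi_0\cL\eta=\lambda\partial_x^{-1}\eta$. Conversely, a solution
$\eta\in H^\alpha\cap X_0$ of the latter equation is smooth by iteration, and it solves
\eqref{spectral}. For the even part $u$ and the odd part $v$ of $\eta$, this equation
reads
\begin{equation}\label{system}
u=\lambda\cA^{-1}\partial_x^{-1}v,\qquad \cL v=\lambda\partial_x^{-1}u .
\end{equation}
The first relation determines $u$, and the second then becomes \eqref{pencil}.
\end{proof}

The second lemma collects what we need to know about the sign of $\cK$.

\begin{lemma}\label{lem-K}
The form $k(v):=\langle\cK v,v\rangle$ on $\Xo$ has the following properties:
\begin{itemize}
\item[(a)] $k(\psi')=-\pi b'(c)$;
\item[(b)] $k(2\psi\psi')=-\gamma<0$;
\item[(c)] there is no two-dimensional subspace on which $k\le0$.
\end{itemize}
\end{lemma}

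\begin{proof}
For $v\in\Xo$, put $f:=\cA^{-1}\partial_x^{-1}v$. Then
$k(v)=\langle f,\partial_x^{-1}v\rangle=Q(f)$. By \eqref{range}, $v=\psi'$ gives
$f=-\partial_c\psi$, and $v=2\psi\psi'$ gives $f=-\psi$. This proves (a) and (b).

Any two-dimensional subspace contains some $v\ne0$ for which
$\langle f,\psi^2\rangle=0$, that is, $f\in V$. Suppose that $k(v)\le0$. Then
$Q(f,\cdot)$ vanishes on $V$ by \eqref{CS}, and
$Q(f,\psi)=-\langle f,\psi^2+b\rangle=0$. By \eqref{split}, it follows that $\cA f=0$.
Hence $v=0$, a contradiction.
\end{proof}

The third lemma gives stability for $b'(c)\ge0$ and bounds the number of unstable
eigenvalues.

\begin{lemma}\label{lem-stable}
If $\partial_x\cL$ has an eigenvalue $\lambda\notin i\R$, then $\lambda$ is real and
$b'(c)<0$. There is at most one positive eigenvalue, and it is algebraically simple.
\end{lemma}

\begin{proof}
Let $\eta=u+v$ be an eigenfunction, split as in \eqref{system}. Then $v\ne0$, so
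$\cL v=-\lambda^2\cK v\ne0$. Since $\cL\ge0$ on $\Xo$, we get from \eqref{CS} that
\[
0<Q(v)=-\lambda^2k(v).
\]
Thus $\lambda^2$ is real. As $\lambda\notin i\R$, we conclude that $\lambda^2>0$ and
$k(v)<0$.

Solutions $v_1,v_2$ of \eqref{pencil} with distinct real parameters $\mu_1,\mu_2$ are
$\cK$-orthogonal, since
$\mu_1\langle\cK v_1,v_2\rangle=-\langle\cL v_1,v_2\rangle=\mu_2\langle\cK v_1,v_2\rangle$.
In particular, $v$ is $\cK$-orthogonal to $\psi'$, which solves \eqref{pencil} with
$\mu=0$. Lemma \ref{lem-K}(c), applied to the plane $\spn(v,\psi')$, forces
$k(\psi')>0$. This means that $b'(c)<0$.

Similarly, $k$ would be negative definite on a plane if there were two distinct positive
eigenvalues, or one positive eigenvalue with two independent eigenfunctions.
Lemma \ref{lem-K}(c) excludes both.

Finally, suppose that $(\partial_x\cL-\lambda)\tilde\eta=\eta$. Then $\tilde\eta\in X_0$,
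and its even and odd parts satisfy
\[
\tilde u=\cA^{-1}\partial_x^{-1}(\lambda\tilde v+v),\qquad
\cL\tilde v=\partial_x^{-1}(\lambda\tilde u+u).
\]
Together with \eqref{system}, this gives $(\cL+\lambda^2\cK)\tilde v=-2\lambda\cK v$.
Taking the inner product with $v$ yields $k(v)=0$, a contradiction.
\end{proof}

It remains to produce the unstable eigenvalue.

\begin{lemma}\label{lem-unstable}
If $b'(c)<0$, then $\partial_x\cL$ has a positive eigenvalue.
\end{lemma}

\begin{proof}
For real $\mu$, the operator $\cL+\mu\cK$ in $\Xo$ is self-adjoint and bounded below,
with compact resolvent. Its lowest eigenvalue
\[
m(\mu)=\min\{Q(v)+\mu k(v):\ v\in H^{\alpha/2}\cap\Xo,\ \|v\|=1\}
\]
is Lipschitz continuous in $\mu$, because $\cK$ is bounded. By Lemma \ref{lem-K}(b),
$m(\mu)<0$ for large $\mu>0$.

Write $v=t\psi'+g$ with $g$ odd and $\langle g,\psi'\rangle=0$. On $\Xo$, the operator
$\cL$ is nonnegative, with discrete spectrum and kernel $\spn(\psi')$. Hence
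$Q(v)=Q(g)\ge\kappa\|g\|^2$ for some $\kappa>0$. By Lemma \ref{lem-K}(a),
$\beta:=k(\psi')>0$, and Young's inequality gives
$k(v)\ge\frac12\beta|t|^2-C\|g\|^2$ for some $C>0$. Therefore
\[
Q(v)+\mu k(v)\ge\tfrac12\mu\beta|t|^2+(\kappa-C\mu)\|g\|^2,\qquad \mu>0,
\]
so $m(\mu)>0$ for $0<\mu<\kappa/C$. By continuity, $m(\mu_*)=0$ for some $\mu_*>0$. By
Lemma \ref{lem-reduce}, $\sqrt{\mu_*}$ is an eigenvalue of $\partial_x\cL$.
\end{proof}

Lemmas \ref{lem-stable} and \ref{lem-unstable} give assertion (iii), and the proof of
Theorem \ref{main} is complete.

\end{document}
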